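# The minimax regret of contextual pricing with unknown noise

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller posts prices to buyers with valuations $f(x_t)+\xi_t$ and observes only whether each buyer purchases. Both the function $f$ and the law of the noise are unknown. We show that the costs of learning them add. For every finite class $F$ of valuation functions, regret $\tilde O(T^{2/3}+\sqrt{T\log|F|})$ is achievable under arbitrary bounded noise and adaptively chosen contexts. For linear valuations in dimension $d$, the minimax regret is $\tilde\Theta(T^{2/3}+\min\{\sqrt{dT},T^{3/4}\})$. For $\beta$-Hölder valuations it is $\tilde\Theta(T^{2/3}+T^{(d+\beta)/(d+2\beta)})$. These results answer three questions left open by Tullii, Gaucher, Merlis and Perchet. The upper bounds are information-theoretic: we do not give a polynomial-time algorithm.

## 1. Introduction

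### 1.1 Model

The seller knows a horizon $T\ge2$ and a class $F$ of functions from a context space to $[-1,1]$. An *environment* consists of:

- a function $f\in F$;
- a noise law on $[-1,1]$;
- a possibly randomized rule that chooses the context $x_t$ from everything that happened before round $t$.

In round $t$ the seller sees $x_t$ and posts a price $p_t$. She observes only $o_t=\mathbf 1\{f(x_t)+\xi_t\ge p_t\}$, where $\xi_t$ is a fresh draw of the noise. Her regret is
$$
\mathbb E\sum_{t=1}^T\Big[\sup_p\ p\,{\Pr}_\xi\big(f(x_t)+\xi\ge p\big)-p_to_t\Big].
$$
Let $\mathcal R_T(F)$ be the infimum over policies of the supremum of the regret over environments. The noise may have atoms and need not be centered.

As in [2], any real price is allowed. When valuations are nonnegative, replacing a negative price by $0$ changes no observation and loses no revenue. Our lower bounds use valuations in $[0,1]$. All results therefore also hold in the model with nonnegative valuations and prices.

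We write $\lesssim$ for an inequality up to an absolute constant. The symbols $\tilde O$ and $\tilde\Theta$ also hide powers of $\log T$.

### 1.2 Previous results

Kleinberg and Leighton [3] proved an $\Omega(T^{2/3})$ lower bound without contexts. The best upper bounds we know for arbitrary noise, or for noise with a Lipschitz distribution function, are as follows.

| Source | Valuations | Noise | Contexts | Regret, up to logarithms |
|---|---|---|---|---|
| Xu–Wang 2022 [4] | linear | arbitrary | adversarial | $T^{3/4}$ for fixed $d$ |
| Tullii et al. [2] | linear | Lipschitz | adversarial | $d^{2/3}T^{2/3}$ |
| Gong–You–Zhang [5] | linear | Lipschitz | i.i.d. | $d^{1/3}T^{2/3}$ |
| Xu–Wang 2026 [6] | linear | arbitrary | i.i.d., well conditioned | $\mathrm{poly}(d)\,T^{2/3}$ |
| Tullii et al. [2] | $\beta$-Hölder | Lipschitz | adversarial | $T^{(d+2\beta)/(d+3\beta)}$ |

For general classes, the bound in [5] is $T^{2/3}$ times the cube root of the complexity of a sup-norm regression oracle. Smoother noise permits smaller exponents for fixed $d$ [7], but that is a different problem.

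Tullii et al. [2] leave three questions open:

1. What is the optimal dependence on the dimension?
2. Is their Hölder rate optimal?
3. Can the Lipschitz assumption be removed?

The third was answered in [6] for linear valuations with well-conditioned i.i.d. contexts.

### 1.3 New results

**Theorem 1 (minimax rates).**

(a) For every finite class $F$,
$$\mathcal R_T(F)\lesssim T^{2/3}\log^5T+\sqrt{T\log|F|}\,\log^4T .$$
For each $4\le N\le 2^T$, some class of size at most $N$ has $\mathcal R_T(F)\gtrsim T^{2/3}+\sqrt{T\log N}$.

(b) For the class $x\mapsto\langle\theta,x\rangle$, with $x$ and $\theta$ in the Euclidean unit ball of $\mathbb R^d$, uniformly in $d$ and $T$,
$$\mathcal R_T(F)=\tilde\Theta\big(T^{2/3}+\min\{\sqrt{dT},\,T^{3/4}\}\big).$$

(c) For the unit ball of the Hölder space $C^\beta([0,1]^d)$, with constants depending on $d$ and $\beta>0$,
$$\mathcal R_T(F)=\tilde\Theta\big(T^{2/3}+T^{(d+\beta)/(d+2\beta)}\big).$$

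The lower bounds hold even for i.i.d. contexts and centered noise with an $O(1)$-Lipschitz distribution function.

Thus, up to logarithms, as many as $T^{1/3}$ adversarial features cost no more than having no features. Part (b) improves the four linear bounds in the table while allowing arbitrary noise and contexts. Part (c) improves the exponent of [2] for every $d$ and $\beta$. For Lipschitz valuations of one variable, the rate drops from $T^{3/4}$ to $T^{2/3}$.

All the upper bounds follow from one theorem. An *online $\eta$-cover of size $N$* consists of real-valued maps $\phi_1,\dots,\phi_N$ and $(\phi^f)_{f\in F}$ on finite context sequences. For every $f$ and every sequence $x_{1:T}$, we require that:

- $|\phi^f(x_{1:t})-f(x_t)|\le\eta$ for all $t$;
- some $i\le N$ satisfies $\phi_i(x_{1:t})=\phi^f(x_{1:t})$ for all $t$.

A sup-norm $\eta$-net is an example.

**Theorem 2.** Suppose $F$ has an online $\eta$-cover of size $N$, where $0<\eta\le1/4$. Put $\Lambda=\log(1/\eta)$. Then
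$$
\mathcal R_T(F)\lesssim\Lambda^4\Big(\eta T+\frac{\log N}{\eta}+\frac{\Lambda^3}{\eta^2}\Big).
$$

### 1.4 Ideas and credit

Our use of margins resembles the work of Liu and Sun [1] on fair pricing with strategic buyers. Their buyers respond discontinuously at a threshold. Their seller keeps a strict margin below that threshold, so an estimation error costs nothing unless it exceeds the margin. Regret is then charged only for the probability of that event.

We keep margins at the purchase threshold, at all scales at once. A drop in demand of size $s$ gets its own margin, and we charge $s$ times the probability that the valuation estimate misses by more than that margin.

The lower bound in [1], following Broder and Rusmevichientong [8], rests on *uninformative prices*, at which little can be learned without paying regret. Our Proposition 3 shows that this obstruction cannot arise when contexts only translate the demand curve. If every price is uninformative relative to its regret, then the greedy price is already nearly optimal.

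The main new ingredient is the measure of information. At accuracy $1/K$, about $K$ prices may compete, and the usual argument multiplies the entropy of the whole model by $K$. We instead build, for each dyadic $m$, a sketch of the noise law with $\tilde O(K/m)$ bits. This sketch suffices when about $m$ prices compete. Giving it weight $m$ costs only $\tilde O(K)$, while the entropy of $f$ keeps weight one.

We also use several standard ideas:

- the information ratio of Russo and Van Roy [9];
- its combination with minimax duality and one-dimensional concavity [10];
- inverse-gap exploration [11];
- Myerson's concave envelope of the revenue curve [12];
- small random markdowns, as in [13].

## 2. Sketches and the key proposition

A number is *dyadic* if it equals $2^j$ for some $j\in\mathbb Z$. Fix a dyadic $K\ge4$ and put
$$\varepsilon=1/K,\qquad \ell=\log_2K,\qquad M=\{1,2,4,\dots,K\},\qquad L=\{\varepsilon,2\varepsilon,\dots,1\}.$$
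Elements of $L$ are called *levels*. They represent sale probabilities.

A *shape* is a continuous nonincreasing function $S:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-\frac12]$ and $0$ on $[\frac12,\infty)$. For $a\in(0,1]$, let
$$Q(a)=\max\{w:S(w)\ge a\},\qquad \tilde Q(a)=\varepsilon\lfloor Q(a)/\varepsilon\rfloor .$$
Given also a *shift* $u\in[-\frac12,\frac12]$, define
$$D(p)=S(p-u),\qquad P(a)=u+Q(a),\qquad r(a)=aP(a),\qquad V=\max_p pD(p).$$
Then $|P(a)|\le1$, $0\le V\le1$, and
$$D(p)\ge a\iff p\le P(a).$$
If $V\ge\varepsilon$, rounding the optimal sale probability down to a level shows that $\max_L r\ge V-\varepsilon$.

### Contact levels

A level $q$ is a *contact level* of $S$ if it maximizes $q'\mapsto q'(w+Q(q'))$ over $L$ for some real $w$. This notion does not depend on $u$. The function $r$ differs from the maximized function by a linear function. Hence, for a contact level $q$, levels $q',q''$ and $\lambda\in[0,1]$,
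$$
q=\lambda q'+(1-\lambda)q''\quad\Longrightarrow\quad r(q)\ge\lambda r(q')+(1-\lambda)r(q''). \tag{1}
$$

For $m\in M$, split $L$ into $K/m$ blocks of $m$ consecutive levels. Let $C_m$ consist of the smallest and the largest contact level of each block that contains one. Then $|C_m|\le2K/m$ and $C_{2m}\subseteq C_m$.

### Sketches

For each $m\in M$, draw a list $A_m$ of $10^4\ell K/m$ independent uniform points of $(0,1]$, called *anchors*. Write $\omega=(A_m)_{m\in M}$. The *sketch* $Z_m$ of $S$ records:

- the set $C_m$;
- $\tilde Q(q)$ for every $q\in C_m$;
- $\tilde Q(q-s)$ for every $q\in C_m$ and every dyadic $s\in[\varepsilon,q)$;
- $\tilde Q(a)$ for every $a\in A_m$.

For fixed $\omega$, the sketch has $O(\ell K/m)$ entries of $O(\ell)$ bits each. If $N_m$ is its number of possible values, then
$$
\sum_{m\in M}m\log N_m\lesssim\ell^3K. \tag{2}
$$

### The proposition

Let $(S,u,Z_0)$ be random and independent of $\omega$, with $S$ and $Z_0$ taking finitely many values. Assume that $Z_0$ determines both the restriction $\tilde Q|_L$ and a number $\hat u$ with $|u-\hat u|\le\varepsilon$.

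Put $\mathcal G_0=\sigma(Z_0)$ and $\mathcal G_m=\sigma(Z_m,\omega)$ for $m\in M$. Define
$$
D_m(p)=\mathbb E[D(p)\mid\mathcal G_m],\qquad \bar D(p)=\mathbb ED(p),
$$
$$
\bar V=\max_p p\bar D(p),\qquad \Gamma(p)=\bar V-p\bar D(p).
$$
Thus $\Gamma(p)$ is the expected loss from posting $p$ instead of the greedy price. We measure the information at $p$ by
$$
J(p)=\mathbb E\big(D_0(p)-\bar D(p)\big)^2+\sum_{m\in M}m\,\mathbb E\big(D_m(p)-\bar D(p)\big)^2 .
$$

**Proposition 3.** If $\rho\ge\varepsilon$ and $J(p)\le\rho\,(\rho+\Gamma(p))$ for all real $p$, then
$$\mathbb EV-\bar V\lesssim\ell^4\rho .$$

## 3. Proof of Proposition 3

We may assume $\rho\le10^{-4}$. Fix $\Delta\in[10^4\rho,1]$. We will show that
$$
\Pr(V\ge\bar V+6\Delta)\lesssim\ell^3\rho/\Delta. \tag{3}
$$
Integrating over $\Delta$ then gives $\mathbb EV-\bar V\lesssim\rho+\ell^3\rho\log(1/\rho)\lesssim\ell^4\rho$.

We start with two elementary facts. Consider two outcomes, unprimed and primed, with the same value of $Z_0$. They satisfy $|P(q)-P'(q)|\le3\varepsilon$ at every level. Rounding $D(p)$ down to a level gives $D'(p-3\varepsilon)\ge D(p)-\varepsilon$; this is trivial when $D(p)<\varepsilon$. Averaging over one outcome or the other, we obtain, almost surely,
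$$
D_0(p+3\varepsilon)-\varepsilon\ \le\ D(p)\ \le\ D_0(p-3\varepsilon)+\varepsilon. \tag{4}
$$

Next, suppose $s\ge\rho$ and $\Gamma(p)\le54s$. For $c>0$ and $m\in\{0\}\cup M$, Chebyshev's inequality and the hypothesis give
$$
\Pr\big(|D_m(p)-\bar D(p)|\ge cs\big)\le\frac{55\rho}{c^2\max\{m,1\}\,s}. \tag{5}
$$

### Step 1. Windows and margins

Everything in this step is deterministic. For a level $q$, put
$$b_q=(\bar V+\Delta)/q,\qquad g_q=q-\bar D(b_q).$$
Call $q$ *eligible* if $b_q\le1$. Since $b_q\bar D(b_q)\le\bar V$, an eligible level has $g_q\ge\Delta/b_q\ge\Delta$.

The *scales* of an eligible $q$ are the dyadic numbers $s\in(g_q/8,1]$. The smallest scale is at most $g_q/4$. Every scale satisfies
$$s>\Delta/8\ge1250\rho\ge1250\varepsilon .$$

For a scale $s$ of $q$, let $\tau=\tau(q,s)$ be the smallest positive number such that
$$\bar D(b_q-\tau)-\bar D(b_q+\tau)=s .$$
It exists by continuity, is at most $2$, and is nondecreasing in $s$. Call $[b_q-\tau,b_q+\tau]$ the *window* of $(q,s)$.

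Every $p$ in this window satisfies
$$
|q-\bar D(p)|\le9s,\qquad \Gamma(p)\le54s. \tag{6}
$$
The first bound follows from $g_q+s\le9s$. Applying it at the right endpoint gives
$$(b_q+\tau)(q-9s)\le\bar V\le b_qq,$$
so $q\tau\le27s$. Since $|p|\le3$,
$$\Gamma(p)\le q(b_q-p)+p\,(q-\bar D(p))\le27s+27s .$$

The *type* of $(q,s)$ is the pair $(s,h)$, where $h$ is dyadic and $h\le\max\{\tau,\varepsilon\}<2h$. There are $O(\ell^2)$ types. Let $n(s,h)$ be the number of eligible $q$ for which $s$ is a scale and $(q,s)$ has type $(s,h)$. The *margin* of this type is
$$
\mu(h)=h/16+8\varepsilon\ \le\ \tau/16+9\varepsilon. \tag{7}
$$

### Step 2. A frequent type locates the shift

For $m\in M$, let $u_m$ be the lower conditional median of $u$ given $\mathcal G_m$.

**Lemma 4.** If $n(s,h)\ge m$, then $\Pr(|u-u_m|>\mu(h))\lesssim\rho/s$.

*Proof.* For each $q$ counted by $n(s,h)$, split the window of $(q,s)$ into $128$ equal pieces. Each has length less than $h/32$. On some piece $[p_q^-,p_q^+]$, the function $\bar D$ drops by at least $s/128$.

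Let $B_q$ be the interval of length $s/384$ centered in $[\bar D(p_q^+),\bar D(p_q^-)]$. Its points are at distance at least $s/384$ from both endpoints.

By (6), $B_q\subseteq[q-9s,q+9s]$. So a point lies in at most $19s/\varepsilon$ of these intervals, and their union has measure at least
$$m\cdot\frac{s}{384}\cdot\frac{\varepsilon}{19s}\ge10^{-4}m\varepsilon .$$
The list $A_m$ misses the union with probability at most $e^{-\ell}\le\varepsilon\le\rho/s$.

Otherwise, let $a$ be the first anchor of $A_m$ in the union, and let $q$ be the smallest level with $a\in B_q$. These choices depend only on $\omega$, which is independent of $(S,u,Z_0)$. Apply (5) to $D_0$ with $c=1/768$, using (6). Except with probability $O(\rho/s)$,
$$D_0(p_q^-)>a+\varepsilon,\qquad D_0(p_q^+)<a-\varepsilon .$$
By (4), this implies $p_q^--3\varepsilon\le P(a)\le p_q^++3\varepsilon$.

Define $\tilde u=p_q^--\tilde Q(a)$, with $\tilde u=0$ if the anchors miss the union. This variable is $\mathcal G_m$-measurable. We have shown that the event
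$$B=\{|u-\tilde u|>h/32+4\varepsilon\}$$
has probability $O(\rho/s)$.

Whenever $\Pr(B\mid\mathcal G_m)<1/2$, the median $u_m$ is within $h/32+4\varepsilon$ of $\tilde u$. Markov's inequality and the triangle inequality now give $\Pr(|u-u_m|>\mu(h))\le3\Pr(B)$. ∎

### Step 3. High revenue is visible at a sketched level

We first find a deterministic level $\bar q$ such that
$$
\Pr\big(r(\bar q)<\bar V-\Delta\big)\lesssim\rho/\Delta. \tag{8}
$$

If $\bar V\le\Delta/2$, take $\bar q=\varepsilon$. Then $r(\bar q)\ge-\varepsilon\ge\bar V-\Delta$ always.

Otherwise, let $\bar p\in(0,1]$ maximize $p\bar D(p)$, so that $\bar D(\bar p)>\Delta/2$. Let $\bar q$ be the largest level not exceeding $\bar D(\bar p)-\Delta/4$. By (5), we have $D_0(\bar p)\ge\bar q+\varepsilon$ except with probability $O(\rho/\Delta)$. In that case (4) gives
$$r(\bar q)\ge\bar q(\bar p-3\varepsilon)\ge\bar V-\Delta/4-4\varepsilon\ge\bar V-\Delta .$$
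This proves (8).

For an eligible $q$, let $m(q)$ be the largest $m\in M$ such that both of the following hold:

- $m\le\max\{1,|q-\bar q|/(2\varepsilon)\}$;
- $m\le n(s,h)$ for every scale $s$ of $q$, where $(s,h)$ is the type of $(q,s)$.

The value $m=1$ always qualifies. Let $L_m$ be the deterministic set of eligible $q$ with $m(q)=m$.

If $q\in L_m$, then either $|q-\bar q|<4m\varepsilon$, or $q$ is counted by some $n(s,h)<2m$. Therefore
$$
|L_m|\lesssim\ell^2m. \tag{9}
$$

Define the event
$$E_m=\{\text{some }q\in L_m\cap C_m\text{ has }u+\tilde Q(q)\ge b_q+\Delta/2\}.$$

**Lemma 5.** If $V\ge\bar V+6\Delta$ and $r(\bar q)\ge\bar V-\Delta$, then $E_m$ occurs for some $m\in M$.

*Proof.* Let $q^*$ maximize $r$ on $L$. It is a contact level, and $r(q^*)\ge\bar V+5\Delta$. Let $m^*$ be the largest element of $M$ not exceeding $\max\{1,|q^*-\bar q|/(2\varepsilon)\}$.

Consider the block of size $m^*$ containing $q^*$. Let $q$ be its smallest contact level if $q^*\ge\bar q$, and its largest contact level otherwise. Then $q\in C_{m^*}$ and
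$$|q-q^*|\le(m^*-1)\varepsilon\le|q^*-\bar q|/2 .$$
So $q=\lambda q^*+(1-\lambda)\bar q$ for some $\lambda\in[\frac12,1]$.

By (1), $r(q)\ge\bar V+2\Delta$, and hence $P(q)\ge b_q+\Delta$. Since $P(q)\le1$, the level $q$ is eligible. Also $u+\tilde Q(q)\ge b_q+\Delta/2$.

Finally, $|q-\bar q|\le|q^*-\bar q|$ gives $m(q)\le m^*$. Thus $q\in C_{m^*}\subseteq C_{m(q)}$, and $E_{m(q)}$ occurs. ∎

### Step 4. Sketched levels rarely have high revenue

**Lemma 6.** For each $m\in M$, we have $\Pr(E_m)\lesssim\ell^2\rho/\Delta$.

*Proof.* Let $\mathcal T$ be the set of types with $n(s,h)\ge m$. It contains the type of $(q,s)$ for every $q\in L_m$ and every scale $s$ of $q$. Put $W=|u-u_m|$.

Let $\Omega\in\mathcal G_m$ be the event on which the following two conditions hold.

**(R1)** $\displaystyle\sum_{(s,h)\in\mathcal T}s\,\Pr(W>\mu(h)\mid\mathcal G_m)\le\Delta/100$.

**(R2)** For every $q\in L_m$ and every scale $s$ of $q$, we have $|D_m-\bar D|<s$ at both endpoints of the window of $(q,s)$.

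By Lemma 4, the sum in (R1) has expectation $O(\ell^2\rho)$. So (R1) fails with probability $O(\ell^2\rho/\Delta)$. By (5), (6) and (9), the probability that (R2) fails is at most a constant times
$$|L_m|\sum_{\text{dyadic }s>\Delta/8}\frac{\rho}{ms}\lesssim\frac{\ell^2\rho}{\Delta}.$$
Here the weight $m$ in $J$ pays for the union bound.

Fix $q\in L_m$, and let $s_0$ be its smallest scale. Abbreviate $b=b_q$, $g=g_q$ and $\tau_s=\tau(q,s)$. Let $\mu_s$ be the margin of the type of $(q,s)$. It is nondecreasing in $s$.

**Claim.** Almost surely on $\Omega\cap\{q\in C_m\}$,
$$
y:=u_m+\tilde Q(q)<b+\Delta/2-\mu_{s_0}. \tag{10}
$$

To prove the claim, condition on $\mathcal G_m$ within this event, and suppose that (10) fails. Put $\pi_s=\Pr(W>\mu_s\mid\mathcal G_m)$. By (R1), summing over the scales of $q$,
$$\sum_s s\pi_s\le\Delta/100 .$$
In particular, $\pi_s\le0.08$ for each scale.

If $W\le\mu_s$, then (7) gives
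$$P(q)\ge y-\mu_s\ge b+\Delta/2-2\mu_s\ge b-\tau_s .$$
Thus, for every scale $s$,
$$
W\le\mu_s\quad\Longrightarrow\quad D(b-\tau_s)\ge q. \tag{11}
$$

For each scale with $4s<q$, put $y_s=u_m+\tilde Q(q-4s)$. Since $q\in C_m$, the numbers $y$ and $y_s$ are determined by $\mathcal G_m$. By monotonicity,
$$
y_s\ge y\ge b+\Delta/2-\mu_s. \tag{12}
$$

*Case 1: some scale with $4s<q$ has $y_s<b+\tau_s/2$.* In this case demand falls steeply, and we show that the fall is visible in $D_m$.

By (12) and (7), $9\tau_s/16>\Delta/2-9\varepsilon$, so $\tau_s>100\varepsilon$. If $W\le\mu_s$, then
$$P(q-4s)\le y_s+\mu_s+\varepsilon<b+9\tau_s/16+10\varepsilon<b+\tau_s,$$
and hence $D(b+\tau_s)<q-4s$.

Together with (11), this shows that $D(b-\tau_s)-D(b+\tau_s)>4s$ whenever $W\le\mu_s$. The same difference is always nonnegative. Therefore
$$D_m(b-\tau_s)-D_m(b+\tau_s)\ge4s(1-\pi_s)>3s .$$
But $\bar D$ drops by exactly $s$ across this window, so (R2) is contradicted.

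*Case 2: every scale with $4s<q$ has $y_s\ge b+\tau_s/2$.* In this case the margins control the demand lost through errors in $u_m$.

Averaging the assumed inequality with (12), and using (7), gives
$$y_s-\mu_s\ge b+\tau_s/4+\Delta/4-\tfrac32\mu_s\ge b .$$
Hence $W\le\mu_s$ implies $D(b)\ge q-4s$. This implication is trivial for scales with $4s\ge q$.

Put $p=b-\tau_{s_0}$ and $X=(q-D(p))_+$. Then:

- $X=0$ if $W\le\mu_{s_0}$, by (11);
- $X\le4s$ if $W\le\mu_s$;
- $X\le1$ always.

If $X>0$, consider the largest scale $s$ with $W>\mu_s$. Either $s=1$ or $W\le\mu_{2s}$, so $X\le8s$. It follows that
$$X\le8\sum_s s\,\mathbf 1\{W>\mu_s\}.$$
Taking conditional expectations gives
$$D_m(p)\ge q-0.08\Delta\ge q-0.08g .$$
On the other hand, $\bar D(p)\le\bar D(b)+s_0\le q-\frac34g$. So $D_m(p)-\bar D(p)>g/4\ge s_0$, again contradicting (R2). This proves the claim.

On $E_m\cap\Omega$, the claim forces $W>\mu(h)$ for some $(s,h)\in\mathcal T$. By Lemma 4 and a union bound, this has probability $O(\ell^2\rho/\Delta)$. Adding $\Pr(\Omega^c)$ proves the lemma. ∎

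Since $|M|=\ell+1$, inequality (8) and Lemmas 5 and 6 give (3). Proposition 3 follows. ∎

## 4. Proof of Theorem 2

### A game with finitely many seller policies

Clip the forecasts of the cover to $[-1,1]$. Divide all valuations, prices and forecasts by $4$, which changes regret by a factor of $4$. Choose a dyadic $\varepsilon\in(\eta/2,\eta]$ and let $K=1/\varepsilon$.

Round every forecast to the nearest multiple of $\varepsilon$. Let $\chi_t$ be the vector of the $N$ rounded forecasts in round $t$. It takes finitely many values. Let $u_t=f(x_t)$, and let $\hat u_t$ be the rounded value of $\phi^f(x_{1:t})$. Then
$$|u_t-\hat u_t|\le\eta/4+\varepsilon/2\le\varepsilon .$$

The seller will choose a *nominal price* $p_t$ from the grid $\Pi\subset[-1,1]$ of mesh $\varepsilon^4/4$. She posts $p_t-\zeta_t$, where $\zeta_t$ is a fresh uniform draw from $[0,\varepsilon]$. Her choice of $p_t$ may depend only on
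$$H_t=(\chi_{1:t},\,p_{1:t-1},\,o_{1:t-1}).$$
There are finitely many deterministic rules of this form.

The function $S(w)=\Pr(\xi+\zeta\ge w)$ is a $K$-Lipschitz shape. Nominal price $p$ sells with probability $S(p-u_t)$. Put $V_t=\max_p pS(p-u_t)$.

The markdown can only increase sales, so $V_t$ is at least the true optimal revenue. The markdown also costs at most $\varepsilon$ per round. Hence the regret is at most $\varepsilon T$ plus
$$
\mathbb E\sum_{t=1}^T\big[V_t-p_tS(p_t-u_t)\big]. \tag{13}
$$

Each environment defines a vector of values of (13), indexed by the deterministic rules. These vectors form a bounded subset of a finite-dimensional space. Apply von Neumann's minimax theorem to arbitrarily fine finite nets of this subset. It follows that we need only bound (13) for each finitely supported prior on environments, using a randomized policy that knows the prior. Fix such a prior.

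### The policy

In round $t$, put $Z_{0,t}=(\hat u_t,\tilde Q|_L)$. Apply the definitions of Section 2 to the conditional law of $(S,u_t,Z_{0,t})$ given $H_t$. Denote the resulting objects by $\bar D_t$, $\bar V_t$, $\Gamma_t$ and $J_t$.

The function $J_t$ averages over $\omega$. The policy never samples $\omega$, so $\omega$ is independent of the entire interaction.

Let $p^\dagger$ attain
$$\kappa_t=\max_{p\in\Pi}\frac{J_t(p)}{\varepsilon+\Gamma_t(p)} .$$
With probability $\varepsilon/(\varepsilon+\Gamma_t(p^\dagger))$, choose $p_t=p^\dagger$. Otherwise choose a minimizer of $\Gamma_t$ on $\Pi$.

On $[-1,1]$, the function $J_t$ is $4K^2$-Lipschitz and $\Gamma_t$ is $(K+1)$-Lipschitz. Outside this interval, $J_t=0$. In particular, $\min_\Pi\Gamma_t\le\varepsilon$, and so
$$
\mathbb E[\Gamma_t(p_t)\mid H_t]\le2\varepsilon,\qquad \mathbb E[J_t(p_t)\mid H_t]\ge\varepsilon\kappa_t. \tag{14}
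$$

Put $\rho_t=2\varepsilon+\kappa_t$. Rounding to the grid shows that, for every real $p$,
$$J_t(p)\le\varepsilon^2+\kappa_t\big(2\varepsilon+\Gamma_t(p)\big)\le\rho_t\big(\rho_t+\Gamma_t(p)\big).$$

Given $H_t$, the expected $t$-th term of (13) is
$$\mathbb E[V_t\mid H_t]-\bar V_t+\mathbb E[\Gamma_t(p_t)\mid H_t].$$
By Proposition 3 and (14), expression (13) is therefore at most a constant times
$$
\ell^4\Big(\varepsilon T+\frac1\varepsilon\sum_{t=1}^T\mathbb EJ_t(p_t)\Big). \tag{15}
$$

### The information budget

Fix $\omega$, and let $Z$ be either $Z_{0,t}$ or a sketch $Z_m$. Given $H_t$, the price $p_t$ is independent of $(S,u_t,Z_{0,t})$. Given all these variables, $o_t$ is Bernoulli with mean $S(p_t-u_t)$.

Write $D_{t,Z}(p)=\mathbb E[S(p-u_t)\mid H_t,Z]$. Pinsker's inequality gives
$$
2\,\mathbb E\big(D_{t,Z}(p_t)-\bar D_t(p_t)\big)^2\le I(Z;o_t\mid H_t,p_t), \tag{16}
$$
where $I$ denotes mutual information. For any variable $Y$ with at most $n$ values, the chain rule gives
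$$
\sum_{t=1}^TI(Y;o_t\mid H_t,p_t)\le\log n. \tag{17}
$$

Each sketch $Z_m$ is a function of $S$ and does not change with $t$, so (17) applies to it directly.

For $Z_{0,t}$, let $i^*$ be the first index whose forecasts agree with $\phi^f$ along the entire realized context sequence. Put $Y=(i^*,\tilde Q|_L)$, which has at most $N(K+1)^K$ values. Then $Z_{0,t}$ is a function of $(Y,H_t)$, so
$$I(Z_{0,t};o_t\mid H_t,p_t)\le I(Y;o_t\mid H_t,p_t).$$
The index $i^*$ may depend on future rounds. This affects neither the last inequality nor (17).

Now sum (16) over $t$ with the weights appearing in $J_t$, average over $\omega$, and use (2). We obtain
$$\sum_{t=1}^T\mathbb EJ_t(p_t)\lesssim\log N+\ell^3K .$$
Substituting this into (15) proves Theorem 2. ∎

## 5. Lower bounds

Both constructions use i.i.d. contexts and centered noise on $[-\frac14,\frac14]$ with an $O(1)$-Lipschitz distribution function. The first adapts the argument of Kleinberg and Leighton [3] to this normalization.

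**Lemma 7.** If $f(x)=1/2$ for some $f\in F$ and some context $x$, then $\mathcal R_T(F)\gtrsim T^{2/3}$.

*Proof.* Always present $x$. Define a demand curve by $G_0(p)=1$ for $p\le\frac14$, by $G_0(p)=1/(4p)$ on $[\frac14,\frac12]$, and by the symmetry $G_0(1-p)=1-G_0(p)$. Its revenue equals $\frac14$ on $[\frac14,\frac12]$. It is at most $\frac14$ elsewhere, because $4p(1-p)\le1$.

Split $[\frac38,\frac12]$ into $n=\lceil4T^{1/3}\rceil$ equal intervals, with interiors $U_1,\dots,U_n$. Form $G_j$ by adding on $U_j$ a tent of slopes $\pm1$ and height $\delta=1/(16n)$, and subtracting its mirror image on $1-U_j$.

Since $G_0'\le-1$ on these intervals, $G_j$ is nonincreasing. It is Lipschitz and describes a valuation symmetric about $\frac12$. Under $G_j$, every price outside $U_j$ loses at least $3\delta/8$.

Let $T_j$ count the prices posted in $U_j\cup(1-U_j)$. Choose $j$ with $\mathbb E_0T_j\le T/n$. The curves $G_0$ and $G_j$ differ only on that set, where both lie in $[\frac13,\frac23]$. So the Kullback–Leibler divergence between the two transcript laws is at most $5\delta^2T/n\le1/8$.

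Pinsker's inequality gives $\mathbb E_jT_j\le T/n+T/4\le T/2$. The regret under $G_j$ is therefore at least $3\delta T/16\gtrsim T^{2/3}$. ∎

**Lemma 8.** There is an absolute constant $\delta_0\in(0,0.01]$ with the following property. Let $0<\delta\le\delta_0$. Suppose there are contexts $z_1,\dots,z_n$ such that, for each $\sigma\in\{\pm1\}^n$, some $f_\sigma\in F$ satisfies $f_\sigma(z_i)=\frac12+\sigma_i\delta$ for all $i$. Then
$$\mathcal R_T(F)\gtrsim\min\{\delta T,\ n/\delta\}.$$

*Proof.* Draw $\sigma$ uniformly, and draw the contexts i.i.d. uniformly from $z_1,\dots,z_n$. With probability $15/16$, let the noise be uniform on $[-\frac1{16},\frac1{16}]$. Otherwise let it have the symmetric triangular law on $[-\frac14,\frac14]$. Let $S$ be its survival function.

For $|u-\frac12|\le0.01$, consider the revenue $(u+w)S(w)$ at price $u+w$.

- For $w<-\frac1{16}$, its derivative is at least $\frac{15}{16}-\frac{0.51}4>\frac12$.
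- For $|w|<\frac1{16}$, its derivative is at most $1-0.42\cdot7.5<-\frac12$.
- Its value exceeds $0.39$ at $w=-\frac1{16}$ and is below $0.05$ for $w\ge\frac1{16}$.

So the optimal price is $u-\frac1{16}$, and any price at distance at least $\delta$ from it loses at least $\delta/2$. At context $z_i$, the losses of any price under $\sigma_i=1$ and $\sigma_i=-1$ therefore sum to at least $\delta/2$.

Both $\sqrt S$ and $\sqrt{1-S}$ are Lipschitz, because the density is bounded and the tails vanish quadratically. Hence, at context $z_i$ and any price, the two outcome laws have Hellinger affinity at least $1-C\delta^2$, for an absolute constant $C$. Choose $\delta_0$ so that $C\delta_0^2\le\frac12$.

Consider two sign vectors that differ only at $i$. Context $z_i$ appears with probability $1/n$. By induction, the laws of the first $t-1$ rounds have affinity at least $(1-C\delta^2/n)^{t-1}$. For $t\le n/\delta^2$, this is at least $e^{-2C}$.

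Two laws $\nu,\nu'$ with affinity $\alpha$ satisfy $\int\min\{d\nu,d\nu'\}\ge\alpha^2/2$. So, given $x_t=z_i$, the two expected losses in round $t$ sum to at least a constant times $\delta$. Average over $i$ and $\sigma$, and sum over $t\le\min\{T,n/\delta^2\}$. ∎

## 6. Proof of Theorem 1

If a choice of $\eta$ below exceeds $1/4$, use the trivial bound $\mathcal R_T(F)\le2T$ instead of Theorem 2. In all three parts, Lemma 7 supplies the lower bound $T^{2/3}$.

**(a) Finite classes.** The class covers itself. Apply Theorem 2 with
$$\eta=\max\big\{T^{-1/3}\log T,\ \sqrt{\log|F|/T}\big\}.$$

For the lower bound, let $n=\lfloor\log_2N\rfloor-1$ and $\delta=\delta_0\sqrt{n/T}$. Take the $2^n$ functions of Lemma 8 on an $n$-point context space, together with the constant $\frac12$. Lemma 8 gives regret $\gtrsim\sqrt{nT}$.

**(b) Linear valuations.** The unit ball has an $\eta$-net of size at most $(3/\eta)^d$. Taking $\eta=\max\{T^{-1/3},\sqrt{d/T}\}$ in Theorem 2 gives $\tilde O(T^{2/3}+\sqrt{dT})$.

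For the dimension-free bound, we build a cover from a mistake bound, in the manner of [14]. Start with $\vartheta=0$. On seeing $x_t$, and for as long as $|\langle\theta-\vartheta,x_t\rangle|>\eta$, update
$$\vartheta\leftarrow\vartheta+\eta\,\operatorname{sign}\big(\langle\theta-\vartheta,x_t\rangle\big)\,x_t .$$
Then output $\phi^\theta(x_{1:t})=\langle\vartheta,x_t\rangle$.

Each update reduces $\|\theta-\vartheta\|^2$ by at least $\eta^2$, so there are at most $\eta^{-2}$ updates. The forecasts are determined by the contexts and the list of update times and signs. These lists index an online $\eta$-cover with $\log N\le\eta^{-2}\log(2T+1)$. Taking $\eta=T^{-1/4}$ gives $\tilde O(T^{3/4})$.

For the lower bound, Lemma 7 suffices when $d=1$. For $d\ge2$, put $n=\min\{d-1,\lfloor\sqrt T\rfloor\}$ and $\delta=\delta_0\sqrt{n/T}$. Define
$$z_i=\frac{e_i+e_d}{\sqrt2},\qquad \theta_\sigma=\frac{e_d}{\sqrt2}+\sqrt2\,\delta\sum_{i=1}^n\sigma_ie_i .$$
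Then $\|\theta_\sigma\|^2=\frac12+2n\delta^2\le1$ and $\langle\theta_\sigma,z_i\rangle=\frac12+\sigma_i\delta$. Lemma 8 gives regret
$$\gtrsim\sqrt{nT}\gtrsim\min\{\sqrt{dT},T^{3/4}\}.$$

**(c) Hölder valuations.** By the theorem of Kolmogorov and Tikhomirov [15], the unit ball of $C^\beta([0,1]^d)$ has a sup-norm $\eta$-net with $\log N=O_{d,\beta}(\eta^{-d/\beta})$. Apply Theorem 2 with
$$\eta=\max\{T^{-1/3},\ T^{-\beta/(d+2\beta)}\}.$$

For the lower bound, let $k=\lceil T^{1/(d+2\beta)}\rceil$. Split the cube into $n=k^d$ equal cells with centers $z_i$. Fix a smooth function $\psi$ supported in $(-\frac12,\frac12)^d$ with $\psi(0)=1$.

Let $\delta=ck^{-\beta}$, with $c=c(d,\beta)$ sufficiently small. Then all the functions
$$f_\sigma(x)=\tfrac12+\delta\sum_{i=1}^n\sigma_i\,\psi\big(k(x-z_i)\big)$$
lie in the unit ball. Both $\delta T$ and $n/\delta$ are of order $T^{(d+\beta)/(d+2\beta)}$, so Lemma 8 completes the proof. ∎

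## 7. What remains open

Theorem 1 determines the expected minimax regret up to logarithmic factors, which we have not optimized. Our policy comes from the minimax theorem and is not computationally efficient, unlike the linear-model algorithms of [2, 5, 6]. Whether $\tilde O(T^{2/3}+\sqrt{dT})$ regret can be achieved in polynomial time remains open.
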